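\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Hard edge gap asymptotics for $\beta$-ensembles\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester [arXiv:1208.2388] established the large $s$ form of the hard edge gap probability
$E_\beta^{\rm hard}(0;(0,s);\beta a/2)$, with its constant and a relative error ${\rm O}(s^{-1/2})$, for all
$\beta>0$ and $\beta a/2\in\mathbb Z_{\ge 0}$. His proof passes through hypergeometric functions based on Jack
polynomials and the saddle point analysis of a multidimensional contour integral. We give a short real variable proof.
Three integrations by parts determine the logarithmic derivative of the finite $N$ gap probability, up to an error which is
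integrable and uniform in $N$. The constant is then read off from the normalization of the ensemble.
Integrality of $\beta a/2$ is used only in this last step, so the argument also proves the conjectured extension to all
$\beta a/2>-1$, in which the constant is a ratio of Barnes double gamma functions.
\end{abstract}

\section{Introduction}
The smallest eigenvalues of a large random covariance matrix are governed by the wall at the origin, known as the hard
edge. Their statistics arise in numerical analysis, lattice QCD and combinatorics; see \cite{FRS26} for a survey. The standard model is
the Laguerre $\beta$-ensemble, with probability density function proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N\lambda_l^{\beta a/2}e^{-\beta\lambda_l/2}\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|^\beta,\qquad\lambda_l>0,
\end{equation}
where $\beta>0$ and $\beta a/2>-1$. Write $E_N(y)$ for the probability that $(0,y)$ contains no eigenvalue. The hard edge gap
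probability is by definition the limit \cite{Fo94,RR09}
\begin{equation}\label{def}
E_\beta^{\rm hard}(0;(0,s);\beta a/2)=\lim_{N\to\infty}E_N(s/4N).
\end{equation}

Our subject is the main theorem of \cite{Fo13}. It states that for every $\beta>0$ and $\beta a/2\in\mathbb Z_{\ge0}$, as $s\to\infty$,
\begin{equation}\label{main}
E_\beta^{\rm hard}(0;(0,s);\beta a/2)=\tau^{\rm hard}_{\beta a/2,\beta}\,e^{-\beta s/8+\beta a s^{1/2}/2}
\Big(\frac1s\Big)^{a(\beta a/2+1)/4-\beta a/8}\Big(1+{\rm O}\Big(\frac1{s^{1/2}}\Big)\Big),
\end{equation}
where
\begin{equation}\label{tau}
\tau^{\rm hard}_{\beta a/2,\beta}=2^{(1-\beta/2)a}(2\pi)^{-\beta a/4}\prod_{k=1}^{\beta a/2}\Gamma(2k/\beta).
\end{equation}
(The arXiv version of \cite{Fo13} has $\beta a/4$ in place of $\beta a/8$ in the power of $1/s$. This is a misprint: for $\beta=2$, $a=1$ the
gap probability equals $e^{-s/4}I_0(s^{1/2})$, which forces the power $1/4$. The power in (\ref{main}) agrees with \cite{RRZ11}.)

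The formula was first proved in \cite{Fo94} under the additional condition $2/\beta\in\mathbb Z^+$. There Kaneko's
generalization of the Selberg integral \cite{Ka93} identifies $E_N$ with a hypergeometric function based on Jack polynomials. A second
integral representation turns this function into a $\beta a/2$-fold contour integral, which is scaled to the hard edge and then
estimated by the saddle point method. In \cite{Fo13} the condition on $\beta$ was removed by deforming the contours around the branch
cuts of the integrand, and a value of the constant for all $\beta a/2>-1$ was predicted. For $\beta=2$ that value is known from
\cite{Eh10} ($|a|<1$) and \cite{DKV11} ($a>-1$). For general parameters the dependence on $s$ was predicted in \cite{CM94} and proved in
\cite{RRZ11} by a change of measure for a diffusion. The latter work gives no rate, and leaves the evaluation of the constant as an open problem.

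Here we prove (\ref{main}) and (\ref{tau}) directly from (\ref{pdf}). Apart from calculus, the only inputs are the
normalization of (\ref{pdf}) and Stirling's formula. The logarithmic derivative of $E_N$ is expressed through the mean of a
positive linear statistic, and integration by parts shows that this statistic nearly solves a quadratic equation. Positivity keeps it away
from one of the two roots. A few inequalities then locate its mean near the other root, accurately enough to integrate from $y=\infty$
down to the hard edge.

The ingredients have precedents. The identities obtained by integration by parts are the loop equations, as used in
\cite{Jo98,BG13}, and applied to large deviations at the soft edge in \cite{BEMN11}. Bounding moments of the Stieltjes transform by
testing a loop equation against a polynomial in that transform is an idea taken from Bourgade, Mody and Pain \cite{BMP22}. Fixing a
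constant by integrating a uniform estimate for a logarithmic derivative is the strategy of Krasovsky \cite{Kr04} for $\beta=2$. Finally, the plan of
scaling a large deviation formula for $E_N$ to the hard edge is set out in \cite[\S4]{Fo13}, where it remains heuristic for
want of a uniform error bound. We supply that bound. No result of these works is used in the proof.

Section 2 rewrites $E_N$ and computes the large $N$ form of the normalization. Section 3 contains the estimate of the linear statistic.
In Section 4 we integrate it to obtain (\ref{main}), and then remove the restriction on $\beta a/2$.

\section{Reduction to a linear statistic}
We use throughout the abbreviations
\begin{equation}\label{par}
\theta=\frac\beta2,\qquad m=\theta a,\qquad b=\frac1\theta-1-a,\qquad
\gamma=m\Big(a+\frac b2\Big)=\frac{m(m+1)}{2\theta}-\frac m2,
\end{equation}
so the power of $1/s$ in (\ref{main}) is $\gamma/2$. Unless stated otherwise $m>-1$ is real. In Sections 3 and 4.1 the constants implied
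by ${\rm O}(\cdot)$ depend on $\beta$ and $a$ only.

Let $C_m$ be the integral of (\ref{pdf}) over $(0,\infty)^N$, and for $y>0$ put
$$
Z(y)=\int_{(0,\infty)^N}P\,d\lambda_1\cdots d\lambda_N,\qquad
P=\prod_{l=1}^N(y+\lambda_l)^me^{-\theta\lambda_l}\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|^{2\theta}.
$$
As in \cite{Fo94}, the shift $\lambda_l\mapsto\lambda_l+y$ gives
\begin{equation}\label{shift}
E_N(y)=e^{-\theta Ny}Z(y)/C_m.
\end{equation}
Denote by $\av{\cdot}$ the average with respect to the density $P/Z(y)$, and set
$$
u_l=\frac y{y+\lambda_l}\in(0,1),\qquad p_k=\sum_{l=1}^Nu_l^k,\qquad\text{so that}\quad 0\le p_3\le p_2\le p_1.
$$
Differentiation under the integral and dominated convergence show that, for each fixed $N$,
\begin{equation}\label{der}
y\frac{d}{dy}\log Z(y)=m\av{p_1},\qquad\lim_{y\to\infty}y^{-mN}Z(y)=C_0.
\end{equation}
Thus $E_N$ is determined by $\av{p_1}$ and the ratio $C_m/C_0$. The Laguerre case of Selberg's integral \cite[Prop.~4.7.3]{Fo10} gives
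\begin{equation}\label{sel}
\frac{C_m}{C_0}=\theta^{-mN}\prod_{j=0}^{N-1}\frac{\Gamma(1+m+j\theta)}{\Gamma(1+j\theta)}.
\end{equation}

\begin{lemma}\label{L1}
For $m\in\mathbb Z_{\ge0}$ we have, as $N\to\infty$,
\begin{equation}\label{norm}
(N/e)^{mN}N^\gamma\,\frac{C_0}{C_m}\to K_m,\qquad\text{where}\quad K_m=(2\pi)^{-m/2}\prod_{k=1}^m\Gamma(k/\theta).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{sel}),
$$
\frac{C_m}{C_0}=\prod_{k=1}^m\prod_{j=0}^{N-1}\Big(j+\frac k\theta\Big)=\prod_{k=1}^m\frac{\Gamma(N+k/\theta)}{\Gamma(k/\theta)}.
$$
Now use $\Gamma(N+c)\sim(2\pi)^{1/2}(N/e)^NN^{c-1/2}$ and $\sum_{k=1}^m(k/\theta-1/2)=\gamma$.
\end{proof}

\section{Integration by parts}
Let $w$ be the positive root of $w^2+yw=Ny$, and put
$$
r=2w+y=(y^2+4Ny)^{1/2},\qquad X=p_1-w.
$$
Then $p_1^2+yp_1-Ny=X(X+r)$ and $2p_1+y=2X+r$.

\begin{lemma}\label{L2}
We have
\begin{align}
\av{X(X+r)}&=-\av{ap_1+bp_2},\label{A}\\
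\av{X^2(X+r)}&=-\av{X(ap_1+bp_2)}+\theta^{-1}\av{p_2-p_3},\label{B}\\
\av{(2X+r)p_2}&=Ny-\av{ap_1+(a+2b)p_3}.\label{C}
\end{align}
\end{lemma}

\begin{proof}
Write $\partial_l=\partial/\partial\lambda_l$. For $k\in\{1,2\}$ and $G\in\{1,X\}$,
\begin{equation}\label{ibp}
\sum_{l=1}^N\int_{(0,\infty)^N}y\,\partial_l\big[(1-u_l^k)\,G\,P\big]\,d\lambda_1\cdots d\lambda_N=0.
\end{equation}
Indeed the function in brackets vanishes at $\lambda_l=0$ and decays exponentially. It is absolutely continuous in $\lambda_l$ with integrable
derivative, because $|\lambda_l-\lambda_j|^{\beta-1}$ is locally integrable. To expand (\ref{ibp}), use
$$
y\,\partial_lu_l=-u_l^2,\qquad y\,\partial_l\log P=mu_l-\theta y+2\theta\sum_{j:\,j\ne l}\frac{u_ju_l}{u_j-u_l},
$$
and symmetrize the double sum in $j$ and $l$. The result is
\begin{equation}\label{loop}
\av{GL_k}=-\Big\langle\sum_{l=1}^N(1-u_l^k)\,y\,\partial_lG\Big\rangle,
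\end{equation}
where
$$
L_k=kp_{k+1}+m(p_1-p_{k+1})-\theta y(N-p_k)+\theta\sum_{j\ne l}u_ju_l\frac{u_j^k-u_l^k}{u_j-u_l}.
$$
The last sum, taken over ordered pairs, equals $p_1^2-p_2$ for $k=1$ and $2(p_1p_2-p_3)$ for $k=2$. Hence
$$
L_1/\theta=X(X+r)+ap_1+bp_2,\qquad L_2/\theta=(2X+r)p_2-Ny+ap_1+(a+2b)p_3.
$$
The right hand side of (\ref{loop}) is zero for $G=1$, and is $\av{p_2-p_3}$ for $k=1$, $G=X$. The choices
$(k,G)=(1,1),(1,X),(2,1)$ therefore give (\ref{A}), (\ref{B}), (\ref{C}).
\end{proof}

Identity (\ref{B}) will bound $\av{X^2}$, then (\ref{C}) will give $\av{p_2}$, and then (\ref{A}) will give $\av{p_1}$.

\begin{prop}\label{P1}
Uniformly for $N\ge1$ and $y\ge1/(4N)$,
\begin{equation}\label{mean}
\av{p_1}=w-\frac{aw}r-\frac{bNy}{r^2}+{\rm O}\Big(\frac1r\Big).
\end{equation}
\end{prop}

\begin{proof}
Note that $r\ge1$ and $w\le r$. The quantity $Y=X+r=p_1+w+y$ satisfies
$$
Y\ge p_1\ge p_2\ge p_3\ge0,\qquad Y\ge r/2.
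$$
With $c=|a|+|b|$, it follows from (\ref{B}) and $c|X|\le(X^2+c^2)/2$ that
$$
\av{X^2Y}\le\av{(c|X|+\theta^{-1})Y}\le\tfrac12\av{X^2Y}+\tfrac12M\av Y,\qquad M=c^2+2/\theta.
$$
So $\av{X^2Y}\le M\av Y$. Put $\sigma=\av{X^2}^{1/2}$, so that $\av{|X|}\le\sigma$. Then $r\sigma^2/2\le M(r+\sigma)$, and since $r\ge1$ this gives
$\sigma^2\le2M(1+\sigma)$. Hence
\begin{equation}\label{var}
\av{X^2}={\rm O}(1),\qquad\av{p_1}=w+{\rm O}(1).
\end{equation}
In particular $\av{p_3}\le\av{p_1}={\rm O}(r)$ and $|\av{Xp_2}|\le\av{|X|(w+|X|)}={\rm O}(r)$. Thus (\ref{C}) reads
$r\av{p_2}=Ny+{\rm O}(r)$, that is,
\begin{equation}\label{p2}
\av{p_2}=Ny/r+{\rm O}(1).
\end{equation}
Substituting (\ref{var}) and (\ref{p2}) in (\ref{A}) gives $r\av X=-aw-bNy/r+{\rm O}(1)$, which is (\ref{mean}).
\end{proof}

\section{Asymptotic formulas}
\subsection{A uniform formula for $E_N(y)$}
Define $q\in(0,1)$ by $w=N(1-q)$. Then
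\begin{equation}\label{q}
y=\frac{N(1-q)^2}q,\qquad r=\frac{N(1-q^2)}q,\qquad\frac{dy}y=-\frac{1+q}{q(1-q)}\,dq,
\end{equation}
and $q$ decreases to $0$ as $y$ increases to $\infty$.

\begin{prop}\label{P2}
Uniformly for $N\ge1$ and $y\ge1/(4N)$,
\begin{equation}\label{unif}
E_N(y)=e^{-\theta Ny}\,\frac{C_0}{C_m}\Big(\frac{Ne^{-q}}q\Big)^{mN}(1-q)^{-\gamma}(1+q)^{mb/2}
\exp\Big({\rm O}\Big(\frac1{(Ny)^{1/2}}\Big)\Big).
\end{equation}
\end{prop}

\begin{proof}
In the variable $q$, (\ref{mean}) becomes
$$
\av{p_1}-N=-Nq-\frac{aq}{1+q}-\frac{bq}{(1+q)^2}+{\rm O}\Big(\frac q{N(1-q^2)}\Big).
$$
Let $\Phi=\log\big(y^{-mN}Z(y)/C_0\big)$. By (\ref{der}) and (\ref{q}), $\Phi\to0$ as $q\to0$, and
$$
\frac{d\Phi}{dq}=m\Big(N\,\frac{1+q}{1-q}+\frac a{1-q}+\frac b{1-q^2}\Big)+{\rm O}\Big(\frac1{N(1-q)^2}\Big).
$$
Integrating from $0$ to $q$, which involves only larger values of $y$, we obtain
$$
\Phi=m\Big(-Nq-(2N+a)\log(1-q)+\frac b2\log\frac{1+q}{1-q}\Big)+{\rm O}\Big(\frac q{N(1-q)}\Big).
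$$
Here $q/(N(1-q))=(q/Ny)^{1/2}\le(Ny)^{-1/2}$. It remains to substitute $Z(y)=C_0\,y^{mN}e^\Phi$ in (\ref{shift}), with $y=N(1-q)^2/q$.
\end{proof}

For $y$ proportional to $N$, (\ref{unif}) is a large deviation formula of the kind considered in \cite[\S4.2]{Fo13}, with relative error ${\rm O}(1/N)$.
Since it holds down to $y=1/(4N)$, it can be scaled to the hard edge.

\subsection{The hard edge limit}
\begin{prop}\label{P3}
Let $\beta>0$ and $\beta a/2\in\mathbb Z_{\ge0}$. Then (\ref{main}) holds for $s\ge1$, with the constant (\ref{tau}).
\end{prop}

\begin{proof}
Fix $s\ge1$, put $y=s/4N$ and let $N\to\infty$. By (\ref{q}), $q=1-s^{1/2}/2N+{\rm O}_s(N^{-2})$, and so
$-q-\log q=-1+s^{1/2}/N+{\rm O}_s(N^{-2})$. Therefore
$$
\Big(\frac{Ne^{-q}}q\Big)^{mN}\sim(N/e)^{mN}e^{ms^{1/2}},\qquad(1-q)^{-\gamma}\sim(2N)^\gamma s^{-\gamma/2},\qquad
(1+q)^{mb/2}\to2^{mb/2}.
$$
The last factor in (\ref{unif}) lies between $\exp(\pm As^{-1/2})$, where $A$ is independent of $N$ and $s$. Also
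$\gamma+mb/2=m(a+b)=(1-\beta/2)a$. By (\ref{norm}), both the upper and the lower limit of $E_N(s/4N)$ are thus of the form
\begin{equation}\label{fin}
2^{(1-\beta/2)a}K_m\,e^{-\beta s/8+ms^{1/2}}s^{-\gamma/2}\,e^{\varepsilon},\qquad|\varepsilon|\le As^{-1/2}.
\end{equation}
In view of (\ref{def}) and (\ref{par}), this is the assertion.
\end{proof}

This completes the proof of the theorem of \cite{Fo13}.

\subsection{General values of $\beta a/2$}
Only Lemma \ref{L1} required $m$ to be an integer. To extend it, put $\omega=2/\beta$ and let $\Gamma_2(z)=\Gamma_2(z;1,\omega)$ be the Barnes
double gamma function. We need two of its classical properties \cite{Ba01,Ru00}. The first is the functional equation
\begin{equation}\label{fe}
\frac{\Gamma_2(z)}{\Gamma_2(z+1)}=(2\pi)^{-1/2}\omega^{z/\omega-1/2}\,\Gamma(z/\omega).
\end{equation}
The second is the analogue of Stirling's formula: as $z\to+\infty$, $\log\Gamma_2(z)-h(z)$ tends to a constant, where
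$$
h(z)=-\frac1{2\omega}\Big(z^2-(1+\omega)z+\frac{1+3\omega+\omega^2}6\Big)\log z+\frac{3z^2}{4\omega}-\frac{(1+\omega)z}{2\omega}.
$$

\begin{prop}\label{P4}
For all $\beta>0$ and $\beta a/2>-1$, (\ref{main}) holds with
\begin{equation}\label{gen}
\tau^{\rm hard}_{\beta a/2,\beta}=2^{(1-\beta/2)a}\,\frac{\Gamma_2(2/\beta;1,2/\beta)}{\Gamma_2(a+2/\beta;1,2/\beta)}.
\end{equation}
\end{prop}

\begin{proof}
Using (\ref{fe}) at $z=\omega+a+j$ and at $z=\omega+j$, the product (\ref{sel}) telescopes to
$$
\frac{C_0}{C_m}=\frac{\Gamma_2(\omega)}{\Gamma_2(\omega+a)}\cdot\frac{\Gamma_2(N+\omega+a)}{\Gamma_2(N+\omega)}.
$$
For bounded $t$ we have $h'(N+t)=-\theta\big(N+t-(1+\omega)/2\big)\log N+\theta N+{\rm O}(1/N)$. Integrating over $t$ from $\omega$ to $\omega+a$
shows that the logarithm of the second ratio is $-(mN+\gamma)\log N+mN+{\rm o}(1)$. Hence the limit in (\ref{norm}) exists, with
$K_m=\Gamma_2(\omega)/\Gamma_2(\omega+a)$, and the proof of Proposition \ref{P3} applies unchanged.
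\end{proof}

In the normalization $z\Gamma_2(z)\to1$ as $z\to0$ used in \cite{Fo13}, one has $\Gamma_2(\omega)=(2\pi)^{1/2}$, and (\ref{gen}) is the constant
$A_{a,\beta}$ predicted there. To our knowledge this value had not been proved for general $\beta$ and $a$. For $\beta=2$ it reduces to
$G(1+a)/(2\pi)^{a/2}$, with $G$ the Barnes $G$-function, in agreement with \cite{Eh10,DKV11}.

\end{document}
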